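\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Jp}{\overline{J}{}^{+}}
\newcommand{\Jm}{\overline{J}{}^{-}}

\begin{document}
\title[Large time convergence for weakly coupled systems]
{A short proof of large time convergence for weakly coupled systems of
first-order Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of V.~D.~Nguyen (2012) extends the convergence result of
Barles-Souganidis (2000) to weakly coupled systems of first-order
Hamilton-Jacobi equations on the torus, with possibly nonconvex Hamiltonians.
We give a short, self-contained proof. We compare a strictly convex function of
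the solution with the solution at a later time, and maximize over the whole
$\omega$-limit set. The two viscosity inequalities at the maximum point force
equality in a convexity inequality, and the theorem follows from the equality
case. The assumption that the coupling matrix has a row without zeros is not
needed. The same argument applies to strictly convex Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the existing results}

This paper is about the limit as $t\to\infty$ of bounded Lipschitz solutions
$u=(u_1,\dots,u_m)$ of
\begin{equation}\label{HJ}
\frac{\partial u_i}{\partial t}+H_i(x,\nabla u_i)+\sum_{j=1}^m d_{ij}u_j=0
\quad\text{in }\T^N\times(0,\infty),\qquad i=1,\dots,m.
\end{equation}
Throughout, $H_i\in C(\T^N\times\R^N)$ and the matrix $D=(d_{ij})$ satisfies
\begin{equation}\label{mono}
d_{ij}\le0\ \text{ for } i\ne j,\qquad \sum_{j=1}^m d_{ij}=0\ \text{ for all } i.
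\end{equation}
As usual, the ergodic constant has been subtracted from the Hamiltonians, so
the expected limit is a solution of
\begin{equation}\label{sta}
H_i(x,\nabla v_i)+\sum_{j=1}^m d_{ij}v_j=0\quad\text{in }\T^N,\qquad i=1,\dots,m.
\end{equation}

For a single convex equation, convergence theorems are due to
Namah-Roquejoffre~\cite{nr99}, Fathi~\cite{fathi98} and
Davini-Siconolfi~\cite{ds06}. Barles-Souganidis~\cite{bs00} reached some
nonconvex Hamiltonians by showing that solutions become monotone in time in the
limit. Their proof was simplified by Barles-Ishii-Mitake~\cite{bim13}, and
Ley-Nguyen~\cite{ln14} carried the method over to degenerate parabolic equations.

For systems, the first results are those of
Camilli-Ley-Loreti-Nguyen~\cite{clln12} and Mitake-Tran~\cite{mt12}.
Nguyen~\cite{nguyen} then proved convergence under a condition of
Barles-Souganidis type, and also for strictly convex Hamiltonians. The other
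approaches to systems need convexity or diffusion: the dynamical method of
Mitake-Tran~\cite{mt14}, the adjoint method of
Cagnetti-Gomes-Mitake-Tran~\cite{cgmt15}, and the strong maximum principle of
Ley-Nguyen~\cite{ln16}. The only proof of the main theorem of~\cite{nguyen}
that we know of is the original one. Our purpose is to give a much shorter one.

\subsection{Main results}

The matrix $D$ is called irreducible when
\begin{equation}\label{irr}
\text{for every nonempty } I\varsubsetneq\{1,\dots,m\}
\text{ there are } i\in I,\ j\notin I \text{ with } d_{ij}\neq0 .
\end{equation}
The assumption on the Hamiltonians is that, for $i=1,\dots,m$,
\begin{equation}\label{H}
\left\{
\begin{array}{l}
\text{$(i)$ for a.e. $x$, $H_i(x,\cdot)$ is differentiable, or is locally Lipschitz;}\\[1mm]
\text{$(ii)$ $(H_i)_p\cdot p-H_i\ge0$ a.e. in $\T^N\times\R^N$;}\\[1mm]
\text{$(iii)$ for some compact set $K_i\subset\T^N$, which may be empty,}\\
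\quad\text{$(a)$ $H_i\ge0$ on $K_i\times\R^N$,}\\
\quad\text{$(b)$ for each $\eta>0$ there is $\psi(\eta)>0$ such that
$(H_i)_p\cdot p-H_i\ge\psi(\eta)$}\\
\qquad\ \ \text{a.e. in $\{(x,p): H_i(x,p)\ge\eta,\ {\rm dist}(x,K_i)\ge\eta\}$.}
\end{array}
\right.
\end{equation}
Here ${\rm dist}(x,\emptyset)=+\infty$. See Remark~\ref{reg} for the role of $(i)$.

\begin{thm}\label{main}
Assume \eqref{irr} and \eqref{H}. Every solution
$u\in W^{1,\infty}(\T^N\times(0,\infty))^m$ of \eqref{HJ} converges uniformly,
as $t\to\infty$, to a Lipschitz solution of \eqref{sta}.
\end{thm}

This contains \cite[Theorem 1.1]{nguyen}, where one set $K$ serves for all $i$
and, in addition, some row of $D$ is required to have no zero entry.

The proof in~\cite{nguyen} passes to $w_i=\log u_i$ and studies the $m$
functions of time
\[
\sup_{x,\ s\ge t}\,[w_i(x,t)-w_i(x,s)-2\eta(s-t)].
\]
They satisfy a system of differential inequalities with discontinuous
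coefficients. That system is reordered into one with constant coefficients,
whose behavior is analyzed with a Perron-Frobenius vector. Two more doubling
arguments then show that the suprema have a common maximum point in the limit
and that they vanish. One also has to prove that each $u_i$ converges on $K$.

We replace these steps by the study of one maximum point. Two choices make this
possible. First, we maximize over all components and all elements of the
$\omega$-limit set at once, so no evolution in time has to be followed. Second,
we compare $u$ with $\phi(u)$, where $\phi$ is \emph{strictly convex} and
$0<\phi'<1$. The bound on $\phi'$ handles the Hamiltonian, and strict convexity
makes the coupling term, which is the obstacle in~\cite{nguyen}, vanish at the
maximum point. The only computation is the line~\eqref{chain}.

The argument also gives the second theorem of~\cite{nguyen}.

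\begin{thm}\label{convex}
Assume that $H_i(x,\cdot)$ is strictly convex for all $i$ and $x$, and that
\eqref{sta} has a Lipschitz subsolution. Then the conclusion of
Theorem~\ref{main} holds.
\end{thm}

Indeed, suppose that the $H_i$ are moreover coercive and that $D$ is
irreducible. It is known~\cite{clln12} that, once a suitable constant is
subtracted from the $H_i$, system \eqref{sta} has a Lipschitz solution, and
\eqref{HJ} generates a nonexpansive semigroup on $C(\T^N)^m$ for which Lipschitz
data give bounded Lipschitz solutions. By density, Theorem~\ref{convex} then
gives convergence for all continuous data. This is \cite[Theorem 1.2]{nguyen},
again without the condition on a row of $D$.

Several ingredients are borrowed. The strategy of asymptotic monotonicity, the
penalized difference between two times, and the passage from monotonicity to
convergence come from~\cite{bs00}. In the scalar case, \cite{bs00,bim13}
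compare $u$ with multiples of itself; our presentation is closest
to~\cite{ln14}, which works with $\omega$-limits and assumes an inequality like
\eqref{rad}. That the maximum should be shared by all components is the key
observation of~\cite{nguyen}; here it is a by-product of~\eqref{chain}.
Monotonicity in time on the set where the Hamiltonians are nonnegative goes back
to~\cite{nr99}, and to~\cite{clln12,mt12} for systems. Lemma~\ref{coupling} is a
form of the familiar convexity inequality for generators of Markov chains, and
integral estimates on the coupling terms play a related role in~\cite{cgmt15}.

\subsection{Organization of the paper}

Section~\ref{prelim} records two elementary inequalities and the standard
maximum principle. Theorem~\ref{main} is proved in Section~\ref{secmain} and
Theorem~\ref{convex} in Section~\ref{secconvex}. The routine proofs omitted from
Section~\ref{prelim} are written out in the Appendix.

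\smallskip
\noindent Notations: Solutions are meant in the viscosity sense. Gradients are
written $\nabla$, and $Da$ is always the product of the matrix $D$ and a vector
$a\in\R^m$. We write $J^+f(z)$ and $J^-f(z)$ for the first-order super- and
subdifferential of $f$ at $z$. The set $\overline J{}^{\pm}f(z)$ consists of the
limits of sequences $\xi_k\in J^\pm f(z_k)$ with $z_k\to z$. By continuity, the
viscosity inequalities hold for the elements of $\overline J{}^{\pm}$.

\section{Some preliminary results}\label{prelim}

\subsection{Inequalities for the coupling and for the Hamiltonians}

By \eqref{mono},
\begin{equation}\label{Da}
(Da)_i=\sum_{j\ne i}|d_{ij}|\,(a_i-a_j),\qquad a\in\R^m .
\end{equation}

\begin{lem}\label{coupling}
Let $\phi\in C^1(\R)$ be strictly convex, let $a,b\in\R^m$, and let $i$ maximize
$j\mapsto\phi(a_j)-b_j$. Then
\[
(Db)_i\le\phi'(a_i)\,(Da)_i .
\]
If equality holds, then $a_j=a_i$ and $b_j=b_i$ whenever $d_{ij}\ne0$; in
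particular $(Da)_i=0$.
\end{lem}

\begin{proof}
For each $j$ we have $b_i-b_j\le\phi(a_i)-\phi(a_j)\le\phi'(a_i)(a_i-a_j)$, and
the second inequality is strict unless $a_j=a_i$. Multiply by $|d_{ij}|$ and sum.
\end{proof}

The next lemma is the integrated form of \eqref{H}$(ii)$ and $(iii)(b)$.

\begin{lem}\label{radial}
Assume \eqref{H}. For all $i,x,p$ and $0<\mu<1$,
\begin{equation}\label{rad}
H_i(x,\mu p)\le\mu H_i(x,p),
\end{equation}
and the inequality is strict if $H_i(x,p)>0$ and $x\notin K_i$.
\end{lem}

\subsection{Maximum principle}

We use the doubling of variables (see \cite{cil92}) and the resulting
contraction property (see \cite{el91}) in the following forms.

\begin{lem}\label{doubling}
If $f,g$ are Lipschitz near $z_0\in\R^n$ and $f-g$ has a local maximum at $z_0$,
then $\Jp f(z_0)\cap\Jm g(z_0)\ne\emptyset$.
\end{lem}

\begin{prop}\label{contraction}
If $u,v$ are bounded Lipschitz solutions of \eqref{HJ}, then
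$\max_{i,x}|u_i(x,t)-v_i(x,t)|$ is nonincreasing in $t$.
\end{prop}

\section{Proof of the main result, Theorem \ref{main}}\label{secmain}

\subsection{Formal argument}

This paragraph is only motivation. Suppose that the $K_i$ are empty and that
$u$ is smooth and periodic, but not constant, in time. If $\e>0$ is small and
$\phi$ is close to the identity, the maximum of
$\phi(u_i(x,t))-u_i(x,s)-\e(s-t)$ over $i$, $x$ and $s\ge t$ is attained with
$s>t$. At that point put $a=u(x,t)$, $b=u(x,s)$, $\mu=\phi'(a_i)$ and
$p=\nabla u_i(x,t)$. The $i$th equation at the times $s$ and $t$ reads
\[
H_i(x,\mu p)+(Db)_i=\e=\mu H_i(x,p)+\mu(Da)_i .
\]
One of the two terms on the right is positive. If $\phi$ is strictly convex and
$0<\phi'<1$, Lemmas~\ref{coupling} and~\ref{radial} then make the left side
strictly smaller than the right side, which is absurd. In the actual proof,
compactness of the $\omega$-limit set takes the place of periodicity.

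\subsection{Proof of the main result}

Adding the same constant to all components, we assume that $u_i\ge0$. Let
$\omega(u)$ be the set of all locally uniform limits on $\T^N\times\R$ of
sequences $u(\cdot,t_n+\cdot)$ with $t_n\to\infty$. By Ascoli's theorem,
$\omega(u)$ is nonempty and compact for locally uniform convergence. It is
invariant under all translations in time. Its elements have the same bounds and
Lipschitz constant as $u$ and, by stability, they solve \eqref{HJ} in
$\T^N\times\R$.

\begin{prop}\label{key}
Under the assumptions of Theorem~\ref{main}, each component of each
$v\in\omega(u)$ is nondecreasing in $t$.
\end{prop}

The theorem follows from this in the usual way.

\begin{proof}[Proof of Theorem \ref{main}]
Take $v\in\omega(u)$. Being bounded, Lipschitz and nondecreasing in $t$, it
converges uniformly as $t\to\infty$ to a Lipschitz function $v_\infty(x)$. As a
limit of translates of $v$, the function $v_\infty$ belongs to $\omega(u)$.
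Hence it solves \eqref{sta}, and $u(\cdot,t_n)\to v_\infty$ uniformly for some
$t_n\to\infty$. By Proposition~\ref{contraction}, $u(\cdot,t)\to v_\infty$
uniformly.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{seckey}

Suppose that the proposition is false.

\smallskip
\noindent{\it Step 1. The maximum point.}
After a translation in time, we have $v_i(x,0)-v_i(x,h)-\e h>\e$ for some
$v\in\omega(u)$, $i$, $x$, $h>0$ and $\e\in(0,1)$. The function
\[
\phi(r)=r+\e e^{-r}
\]
is strictly convex, and satisfies $r<\phi(r)\le r+\e$ and $0<\phi'(r)<1$ for
$r\ge0$. Therefore
\[
M:=\max\big\{\phi(v_i(x,0))-v_i(x,h)-\e h\ :\
v\in\omega(u),\ 1\le i\le m,\ x\in\T^N,\ h\ge0\big\}>\e .
\]
The maximum exists because $\omega(u)$ is compact and the expression tends
uniformly to $-\infty$ as $h\to\infty$. Fix $v,x_0,h$ at which it is attained,
and set
\[
a=v(x_0,0),\qquad b=v(x_0,h),\qquad I=\{i:\ \phi(a_i)-b_i-\e h=M\}\neq\emptyset .
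\]
Since $M>\e$ and $\phi(a_i)\le a_i+\e$, we have
\begin{equation}\label{drop}
a_i>b_i\quad\text{for all } i\in I .
\end{equation}
In particular $h>0$.

\smallskip
\noindent{\it Step 2. The viscosity inequalities.}
Let $i\in I$ and $\mu=\phi'(a_i)\in(0,1)$. As $h>0$ and $\omega(u)$ is
translation invariant, $(x_0,0,h)$ is a local maximum point of
\[
(x,t,s)\mapsto\big[\phi(v_i(x,t))+\e t\big]-\big[v_i(x,s)+\e s\big].
\]
Apply Lemma~\ref{doubling} to the two brackets. The first does not depend on $s$
and the second does not depend on $t$, so the common vector has the form
$(\xi,0,0)$. Writing $\xi=\mu p$ and using the chain rule, we get
\[
(p,-\e/\mu)\in\Jp v_i(x_0,0),\qquad (\mu p,-\e)\in\Jm v_i(x_0,h).
\]
The supersolution inequality, Lemmas~\ref{coupling} and~\ref{radial}, and the
subsolution inequality give, in this order,
\begin{equation}\label{chain}
\e\ \le\ H_i(x_0,\mu p)+(Db)_i\ \le\ \mu H_i(x_0,p)+\mu(Da)_i\ \le\ \e .
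\end{equation}
So equality holds in both lemmas. By Lemma~\ref{coupling}, every $j$ with
$d_{ij}\ne0$ belongs to $I$, and $(Da)_i=0$. Then $H_i(x_0,p)=\e/\mu>0$, and
Lemma~\ref{radial} gives $x_0\in K_i$.

This is true for every $i\in I$. By \eqref{irr}, $I=\{1,\dots,m\}$, and hence
$x_0\in K_1\cap\dots\cap K_m$.

\smallskip
\noindent{\it Step 3. The contradiction.}
Let $L$ be a Lipschitz constant of the $u_i$, and put
\[
U=\max_i u_i,\qquad \sigma(x)=-\min_{i,\ |p|\le L}H_i(x,p).
\]
The function $\sigma$ is continuous, and $\sigma(x_0)\le0$ by
\eqref{H}$(iii)(a)$. At almost every $(x,t)$, the function $U$ and all the $u_i$
are differentiable. If $u_i=U$ at such a point, then
$\partial_tU=\partial_tu_i\le\sigma(x)$ there, by \eqref{HJ} and \eqref{Da}. Thus
\[
U(x,s)-U(x,t)\le(s-t)\,\sigma(x),\qquad s\ge t\ge0,
\]
for a.e. $x$, and by continuity for all $x$. So the bounded function
$U(x_0,\cdot)$ is nonincreasing and has a limit at infinity. Both $\max_ia_i$ and
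$\max_ib_i$ equal this limit. This contradicts \eqref{drop}, since
$I=\{1,\dots,m\}$.\qed

\begin{rem}
The proof uses \eqref{H} only through $(iii)(a)$ and the conclusion of
Lemma~\ref{radial}, neither of which involves derivatives. If all the $K_i$ are
empty, the contradiction is reached in Step 2 before \eqref{irr} is used.
\end{rem}

\section{Proof of Theorem \ref{convex}}\label{secconvex}

Let $V$ be a Lipschitz subsolution of \eqref{sta}. Subtracting a constant from
$V$, we assume that $u_i\ge V_i$ for all $i$. As before, it suffices to show that
the elements of $\omega(u)$ are nondecreasing in $t$. Suppose not, and carry out
Step 1 of Section~\ref{seckey} with $v-V$ in place of $v$. We obtain $\e$, $\phi$,
$v$, $x_0$, $h>0$, the vectors
\[
a=v(x_0,0)-V(x_0),\qquad b=v(x_0,h)-V(x_0),
\]
and an index $i$ maximizing $\phi(a_j)-b_j$. Put $\mu=\phi'(a_i)$ and
$w=V_i+\phi(v_i-V_i)$. The function $[w(x,t)+\e t]-[v_i(x,s)+\e s]$ has a local
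maximum at $(x_0,0,h)$, so Lemma~\ref{doubling} provides $\xi$ with
\[
(\xi,-\e)\in\Jp w(x_0,0)\cap\Jm v_i(x_0,h).
\]

For a Lipschitz function $w$, the set $\Jp w(z)$ is contained in Clarke's
generalized gradient. The latter is the convex hull of the limits of gradients of
$w$ along sequences which tend to $z$ and avoid any prescribed null set
\cite[Theorem 2.5.1]{clarke}. Almost everywhere, $v_i$ and $V_i$ are
differentiable, satisfy their subsolution inequalities, and
\[
\nabla_{x,t}w=\phi'(v_i-V_i)\,\nabla_{x,t}v_i+\big(1-\phi'(v_i-V_i)\big)(\nabla V_i,0).
\]
Set $G(p)=H_i(x_0,p)+(DV(x_0))_i$. It follows that $(\xi,-\e)$ lies in the convex set
\[
\mu\,\{(p,\tau):\ \tau+G(p)+(Da)_i\le0\}+(1-\mu)\,\{(q,0):\ G(q)\le0\}.
\]
In other words, $\xi=\mu p+(1-\mu)q$ with $\mu G(p)+\mu(Da)_i\le\e$ and
$G(q)\le0$. The supersolution inequality, the convexity of $G$ and
Lemma~\ref{coupling} now give
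\[
\e\ \le\ G(\xi)+(Db)_i\ \le\ \mu G(p)+(1-\mu)G(q)+\mu(Da)_i\ \le\ \e .
\]
Equality forces $p=q$, by strict convexity, and $(Da)_i=0$, by
Lemma~\ref{coupling}. Hence $\e=G(q)\le0$, a contradiction.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{radial}}

Put $g(s)=H_i(x,sp)/s$ for $s>0$. By \eqref{H}$(i)$, $(ii)$ and Fubini's theorem,
for a.e. $(x,p)$ the function $g$ is locally Lipschitz or everywhere
differentiable, and
\[
g'(s)=s^{-2}\big[(H_i)_p(x,sp)\cdot sp-H_i(x,sp)\big]\ge0\quad\text{for a.e. } s>0 .
\]
A function of either kind whose derivative is nonnegative a.e. is nondecreasing
(for the second kind this is the Goldowsky-Tonelli theorem, see \cite{saks}).
Hence $g(1)-g(\mu)\ge\int_\mu^1g'\ge0$. This is \eqref{rad} for a.e. $(x,p)$, and
continuity extends it to all $(x,p)$.

Now let $H_i(x_0,p_0)>0$ and $x_0\notin K_i$. There are $\eta>0$ and
$\nu\in(\mu,1)$ such that $H_i(x,sp)\ge\eta$ and ${\rm dist}(x,K_i)\ge\eta$ for
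all $s\in[\nu,1]$ and all $(x,p)$ near $(x_0,p_0)$. For almost all of these
$(x,p)$, assumption $(iii)(b)$ gives $g'\ge\psi(\eta)$ a.e. in $[\nu,1]$, so that
\[
H_i(x,p)-\mu^{-1}H_i(x,\mu p)\ge(1-\nu)\psi(\eta)>0 .
\]
By continuity the same lower bound holds at $(x_0,p_0)$.\qed

\begin{rem}\label{reg}
In \cite{nguyen}, condition $(i)$ asks that $H_i(x,\cdot)$ be differentiable for
a.e. $x$, while the proof invokes Lipschitz continuity. We have allowed either.
The condition cannot be understood as mere differentiability at almost every $p$,
because the theorem would then be false. To see this, let $\theta$ be
$1$-periodic and equal on $[0,1]$ to the identity minus the Cantor function. On
$\R^2$ define $H(p)=p_1+|p_2|\,\theta(|p|^2/|p_2|)$, with $H(p_1,0)=p_1$. Then $H$
is continuous, $H\le2|p|$, and $H_p\cdot p-H=|p|^2$ a.e., so $(ii)$ and $(iii)$
hold for $H_i=H$ and $K_i=\emptyset$. Yet $u_i=\sin 2\pi(x_1-t)$ solves \eqref{HJ}.
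\end{rem}

\subsection{Proof of Lemma \ref{doubling}}

Let $B$ be a closed ball centered at $z_0$ on which $f,g$ are $L$-Lipschitz and
$f-g\le(f-g)(z_0)$. Let $(z_k,z_k')$ maximize
\[
f(z)-g(z')-k|z-z'|^2-|z-z_0|^2
\]
over $B\times B$. Comparison with the value at $(z_0,z_0)$ gives
$k|z_k-z'_k|^2+|z_k-z_0|^2\le L|z_k-z_k'|$. So $z_k,z_k'\to z_0$, and
$\xi_k=2k(z_k-z_k')$ is bounded. For large $k$ we have $\xi_k\in J^-g(z_k')$ and
$\xi_k+2(z_k-z_0)\in J^+f(z_k)$. Any cluster point of $(\xi_k)$ has the required
property.\qed

\subsection{Proof of Proposition \ref{contraction}}

Fix $T\ge0$ and $\gamma>0$. Let $(i,x_0,t_0)$ maximize
$u_i(x,t)-v_i(x,t)-\gamma t$ over all $i$, $x$ and $t\ge T$. If $t_0>T$, apply
Lemma~\ref{doubling} to $u_i$ and $v_i+\gamma t$, and subtract the two viscosity
inequalities. The result is
\[
\gamma+\sum_{j=1}^m d_{ij}(u_j-v_j)(x_0,t_0)\le0 ,
\]
which is impossible because the sum is nonnegative by \eqref{Da}. Thus $t_0=T$.
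Letting $\gamma\to0$, we find
$\max_{i,x}(u_i-v_i)(x,t)\le\max_{i,x}(u_i-v_i)(x,T)$ for $t\ge T$. It remains to
exchange $u$ and $v$.\qed

\begin{thebibliography}{99}

\bibitem{bim13} G.~Barles, H.~Ishii and H.~Mitake,
A new PDE approach to the large time asymptotics of solutions of Hamilton-Jacobi
equations, {\em Bull. Math. Sci.} 3 (2013), 363--388.

\bibitem{bs00} G.~Barles and P.~E.~Souganidis,
On the large time behavior of solutions of Hamilton-Jacobi equations,
{\em SIAM J. Math. Anal.} 31 (2000), 925--939.

\bibitem{cgmt15} F.~Cagnetti, D.~Gomes, H.~Mitake and H.~V.~Tran,
A new method for large time behavior of degenerate viscous Hamilton-Jacobi
equations with convex Hamiltonians,
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 183--200.

\bibitem{clln12} F.~Camilli, O.~Ley, P.~Loreti and V.~D.~Nguyen,
Large time behavior of weakly coupled systems of first-order Hamilton-Jacobi
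equations, {\em NoDEA Nonlinear Differential Equations Appl.} 19 (2012), 719--749.

\bibitem{clarke} F.~H.~Clarke,
{\em Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

\bibitem{cil92} M.~G.~Crandall, H.~Ishii and P.-L.~Lions,
User's guide to viscosity solutions of second order partial differential
equations, {\em Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{ds06} A.~Davini and A.~Siconolfi,
A generalized dynamical approach to the large time behavior of solutions of
Hamilton-Jacobi equations, {\em SIAM J. Math. Anal.} 38 (2006), 478--502.

\bibitem{el91} H.~Engler and S.~M.~Lenhart,
Viscosity solutions for weakly coupled systems of Hamilton-Jacobi equations,
{\em Proc. London Math. Soc.} 63 (1991), 212--240.

\bibitem{fathi98} A.~Fathi,
Sur la convergence du semi-groupe de Lax-Oleinik,
{\em C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 267--270.

\bibitem{ln14} O.~Ley and V.~D.~Nguyen,
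Large time behavior for some nonlinear degenerate parabolic equations,
arXiv:1306.0748.

\bibitem{ln16} O.~Ley and V.~D.~Nguyen,
Gradient bounds for nonlinear degenerate parabolic equations and application to
large time behavior of systems, arXiv:1407.3116.

\bibitem{mt12} H.~Mitake and H.~V.~Tran,
Remarks on the large time behavior of viscosity solutions of quasi-monotone weakly
coupled systems of Hamilton-Jacobi equations,
{\em Asymptot. Anal.} 77 (2012), 43--70.

\bibitem{mt14} H.~Mitake and H.~V.~Tran,
A dynamical approach to the large-time behavior of solutions to weakly coupled
systems of Hamilton-Jacobi equations, arXiv:1208.6212.

\bibitem{nr99} G.~Namah and J.-M.~Roquejoffre,
Remarks on the long time behaviour of the solutions of Hamilton-Jacobi equations,
{\em Comm. Partial Differential Equations} 24 (1999), 883--893.

\bibitem{nguyen} V.~D.~Nguyen,
Some results on the large time behavior of weakly coupled systems of first-order
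Hamilton-Jacobi equations, arXiv:1209.5929.

\bibitem{saks} S.~Saks,
{\em Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, Warsaw, 1937.

\end{thebibliography}

\end{document}
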